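\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Bun}{\mathfrak{B}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\Gnor}{\overset{\frown}{G}_{\mathrm{nor}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\ag}{\mathfrak{a}}
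\newcommand{\dg}{\mathfrak{d}}
\renewcommand{\gg}{\mathfrak{g}}

\title[Factor regular representations and dense orbits]
{On factor regular representations of solvable Lie groups and dense coadjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of I.~Belti\c t\u a and D.~Belti\c t\u a that characterizes the connected and simply connected solvable Lie groups whose regular representation is a factor representation.
The proof works with the Kirillov theory of the commutator subgroup.
It needs neither Puk\'anszky's central decompositions nor the classification of square-integrable representations.
It also shows that the criterion amounts to the existence of a dense coadjoint orbit with connected stabilizers.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the main theorem of I.~Belti\c t\u a and D.~Belti\c t\u a in \cite[Th.~3.5]{BB23}.
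Let $G$ be a connected and simply connected solvable Lie group.
Their theorem says that the regular representation $\lambda_G$ is a factor representation exactly when $G$ has an open dense coadjoint quasi-orbit whose Puk\'anszky torus bundle is a single generalized orbit.
In that case $\lambda_G$ is the normal representation attached to this generalized orbit.

Criteria of this kind are rare outside the class of discrete groups; see \cite[Sect.~7.E]{BkH20}, and \cite{Va24} for examples that show how the discrete picture can fail.
The proof in \cite{BB23}, which is the only earlier one we know of, draws on a large body of theory.
Sufficiency comes from Puk\'anszky's central decomposition over the space of generalized orbits \cite[Ch.~III, Lemmas 3.4.4--3.4.5]{Pu71}.
Necessity comes from the classification of square-integrable factor representations in \cite[Th.~3.1]{BB24}, which rests on Rosenberg's \cite[Th.~3.4]{Ros78}, together with a second central decomposition from \cite{Pu71} and a theorem of Green~\cite{Gr80}.

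We use none of these results.
We show directly that $\lambda_G$ is a factor representation if and only if some $G$-orbit in $[\gg,\gg]^*$ is dense and has its stabilizers inside $D=[G,G]$.
The passage from this condition to the one in \cite{BB23} is elementary Lie theory.
Puk\'anszky's representations appear only at the end, where the statement compares $\lambda_G$ with one of them.

The main new step concerns necessity.
If $s\in G$ fixes a point of a dense orbit in $[\gg,\gg]^*$, then $\lambda_G(s)$ can be corrected by a unitary of $\lambda_G(D)''$ to give a unitary $w$ that commutes with $\lambda_G(D)$.
A cocycle measures the failure of $w$ to be central, and we cancel this cocycle without computing it.
Complex conjugation leads to a second unitary with the inverse cocycle, so the product of the two is central.
If $\lambda_G$ is a factor representation, this forces $s^2\in D$, and hence $s\in D$.

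Several ingredients are borrowed.
The study of $\lambda_G$ by induction from $D$, with the help of an algebraic hull, is due to Puk\'anszky \cite{Pu71} and is also the starting point of \cite{BB23}.
Our sufficiency argument is a form of the principle of Murray and von Neumann \cite{MvN36} that free ergodic actions give factors.
That complex conjugation inverts an obstruction is a familiar device, used for instance by Connes \cite{Co75}.
The symmetry $\xi\mapsto-\xi$ is used in \cite[Sect.~2]{BB24} for another purpose, to count open orbits.

Section~\ref{Sect2} states the definitions and the classical facts that we need.
Section~\ref{Sect3} contains the proof of the characterization (Theorem~\ref{main}) and two examples.

\subsection*{General notation}
We write 1-connected for connected and simply connected, and Gothic letters stand for Lie algebras.
If a Lie group $H$ acts linearly on a space containing~$v$, then $H(v)$ is the stabilizer of $v$, with identity component $H(v)_\one$ and Lie algebra $\mathfrak h(v)$.
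Adjoint and coadjoint actions, of groups and of Lie algebras, are written by juxtaposition.
The left regular representation of $H$ is $\lambda_H$.
The symbols $\simeq$ and $\approx$ between representations mean unitary equivalence and quasi-equivalence, and $[\pi]^\frown$ is the quasi-equivalence class of~$\pi$.
A factor representation is \emph{square integrable} if it has a nonzero coefficient in $L^2(H)$.

\section{Preliminaries}
\label{Sect2}

From now on $G$ is a 1-connected solvable Lie group, $D=[G,G]$, and $\dg^\perp\subseteq\gg^*$ is the annihilator of $\dg=[\gg,\gg]$.
The group $D=\exp\dg$ is closed, nilpotent and 1-connected, and $G/D$ is a vector group.

Let $\ag$ be the algebraic hull of $\gg$ in a faithful linear representation, and let $A$ be the corresponding 1-connected group, called $G^{\rm alg}$ in \cite{BB23}.
Then $G$ is a closed normal subgroup of $A$ and $[A,A]=D$; see \cite[page~521]{Pu71}.
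The $A$-orbits in $\gg^*$ and in $\dg^*$ are locally closed, since they are connected components of orbits of a real algebraic group \cite[Sect.~3.1]{Zi84}.
Every $X\in\dg$ acts nilpotently on $\ag^*$ and on $\gg^*$, so $\exp X$ fixes a vector of these spaces if and only if $X$ annihilates it.
In particular, the stabilizers in $D$ are connected.
For $x\in A$ and a representation $\pi$ of $D$ or of $G$, we put $(x\pi)(g)=\pi(x^{-1}gx)$.

\subsection*{Elements of Kirillov theory}
Let $\pi_\zeta$ be the irreducible representation of $D$ attached to $\zeta\in\dg^*$.
The group $D$ is type~I.
The map $\zeta\mapsto[\pi_\zeta]$ induces a Borel isomorphism $\dg^*/D\to\widehat D$, and it carries the class of Lebesgue measure to the class of Plancherel measure; see \cite[Sects.~2.2 and~4.3]{CG90}.
The construction of $\pi_\zeta$ by induction from a polarization shows that $x\pi_\zeta\simeq\pi_{x\zeta}$ for $x\in A$, and that $\overline{\pi_\zeta}\simeq\pi_{-\zeta}$.
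We record the standard consequences in the form in which they are used.

\begin{remark}\label{centre}
Put $\Mc=\lambda_G(G)''$ and $\Nc=\lambda_G(D)''$, and let $\Zc$ be the centre of~$\Nc$.
Each $x\in A$ defines an automorphism $\alpha_x$ of $\Mc$ with $\alpha_x(\lambda_G(g))=\lambda_G(xgx^{-1})$.
Complex conjugation on $L^2(G)$ implements a conjugate-linear $*$-automorphism $\gamma$ of $\Mc$ that fixes every $\lambda_G(g)$.

The restriction $\lambda_G\vert_D$ is a multiple of $\lambda_D$.
By the Plancherel theorem \cite[\S 18.8]{Di64}, $\Nc$ is therefore type~I, and $\Zc$ is the algebra of bounded $D$-invariant Borel functions on $\dg^*$, modulo Lebesgue null sets.
The two equivalences above give
\begin{equation}\label{actions}
\alpha_x(f)(\zeta)=f(x^{-1}\zeta),\qquad \gamma(f)(\zeta)=\overline{f(-\zeta)}\qquad (f\in\Zc).
\end{equation}
We shall also use Kaplansky's theorem \cite{Ka52}: a $*$-automorphism of a type~I von Neumann algebra is inner if it fixes the centre pointwise.
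\end{remark}

\begin{remark}\label{induced}
Put $\Pi_\zeta=\Ind_D^G\pi_\zeta$, so that $x\Pi_\zeta\simeq\Pi_{x\zeta}$ for $x\in A$.
Let $(Y,\mu)$ be a standard $\sigma$-finite measure space, and let $\varphi\colon Y\to\dg^*$ be a Borel map such that $\varphi_*\mu$ has the same null sets as Lebesgue measure.
Then $\lambda_D\approx\int_Y^\oplus\pi_{\varphi(y)}\,\de\mu(y)$.
Since $\lambda_G\simeq\Ind_D^G\lambda_D$ and induction commutes with direct sums and integrals \cite[Th.~10.1]{Ma52}, we get
\begin{equation}\label{integral}
\lambda_G\approx\int_Y^\oplus\Pi_{\varphi(y)}\,\de\mu(y).
\end{equation}

If $G(\zeta)\subseteq D$, then $\Pi_\zeta$ is irreducible by Mackey's criterion \cite[Th.~8.1]{Ma58}.
This needs no regularity of the action on $\widehat D$.
Indeed, $\Pi_\zeta\vert_D$ is the direct integral over $G/D$ of the pairwise inequivalent irreducible representations $\pi_{g\zeta}$.
Its commutant is thus $L^\infty(G/D)$ by \cite[\S 8.6]{Di64}, and the translation-invariant elements of that algebra are constant.
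\end{remark}

\subsection*{Generalized coadjoint orbits}
The next two remarks explain the objects that occur in the statement of the theorem.

\begin{remark}\label{bundle}
The \emph{quasi-orbit} of $\xi\in\gg^*$ is the set of all $\xi'\in\gg^*$ with $\overline{G\xi'}=\overline{G\xi}$.
The quasi-orbits form a partition $(\gg^*/G)^\sim$ of $\gg^*$.
Let $\chi_\xi$ be the character of $G(\xi)_\one$ with differential $\mathrm{i}\xi\vert_{\gg(\xi)}$.
The \emph{reduced stabilizer} $\overline G(\xi)$ consists of the elements of $G(\xi)$ whose commutators with all of $G(\xi)$ lie in $\ker\chi_\xi$.
It contains $G(\xi)_\one$, and it equals $G(\xi)$ when $G(\xi)$ is abelian.

For a quasi-orbit $\Oc$, let $\Bun(\Oc)$ be the set of pairs $(\xi,\chi)$, where $\xi\in\Oc$ and $\chi$ is a unitary character of $\overline G(\xi)$ that extends $\chi_\xi$.
The group $G$ acts by $g(\xi,\chi)=(g\xi,\chi(g^{-1}\cdot g))$.
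The projection $\tau\colon\Bun(\Oc)\to\Oc$ is a smooth torus bundle.
By the definition of its smooth structure, the function
\begin{equation}\label{fb}
f_b(\xi,\chi)=\chi(b(\xi))
\end{equation}
is smooth whenever $b\colon\Oc\to G$ is a smooth map into one coset of $D$ with $b(\xi)\in\overline G(\xi)$ for all $\xi\in\Oc$.
See \cite[page~825]{Pu86} or the summary in \cite[Sect.~2]{BB24}.
The closures of the $G$-orbits in $\Bun(\Oc)$ are the \emph{generalized orbits}, and their set is denoted by $(\Bun(\Oc)/G)^\approx$.
\end{remark}

\begin{remark}\label{ell}
The Puk\'anszky correspondence $\ell$ maps the generalized orbits to the set $\Gnor$ of quasi-equivalence classes of normal (that is, traceable factor) representations.
It is defined by
\[
\ell(\OO)=\Bigl[\int_\OO^\oplus T(p)\,\de\mu_\OO(p)\Bigr]^\frown .
\]
Here $\mu_\OO$ is a nonzero Radon measure, invariant under a Lie group that acts smoothly and transitively on~$\OO$.
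For $p=(\xi,\chi)$, the representation $T(p)$ is induced from a certain extension of $\pi_{\xi\vert_\dg}$ to the group $\overline G(\xi)D$.
See \cite[Ch.~III, Th.~2]{Pu71}, \cite[pages 83--84]{Pu73} and \cite[Th.~3]{Pu74}.
We need only the case $G(\xi)\subseteq D$, in which there is nothing to extend and $T(p)\simeq\Pi_{\xi\vert_\dg}$.
\end{remark}

\section{Dense orbits and factor regular representations}
\label{Sect3}

After a lemma on dense orbits, we settle the factor property in terms of the action of $G$ on $\dg^*$ (Lemmas \ref{sufficient} and~\ref{necessary}).
We then translate the resulting condition to $\gg^*$ (Lemma~\ref{translation}) and deduce Theorem~\ref{main}.

\begin{lemma}\label{dense}
Let $\Vc$ be $\gg^*$ or $\dg^*$, and let $v\in\Vc$ have a dense $G$-orbit.
Then $Av$ is open, has a Lebesgue null complement, contains $-v$, and is the set of all points of $\Vc$ with a dense $G$-orbit.
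Moreover, the subgroup $GA(v)$ is dense in~$A$.
\end{lemma}

\begin{proof}
The orbit $Av$ is dense and locally closed, hence open.
Every open $A$-orbit meets it and so equals it.
Therefore $A(-v)=Av$, and the complement of $Av$ is the proper algebraic subset $\{v'\in\Vc\mid\ag v'\ne\Vc\}$, which is null.
Every dense $G$-orbit meets $Av$ and so lies in it.
Conversely, $Gxv=xGv$ is dense for each $x\in A$.
Finally, $GA(v)$ is the preimage of the dense set $Gv$ under the open map $A\to\Vc$, $x\mapsto xv$.
\end{proof}

\begin{lemma}\label{sufficient}
If some $\eta\in\dg^*$ has a dense $G$-orbit and satisfies $G(\eta)\subseteq D$, then $\lambda_G$ is a factor representation.
\end{lemma}

\begin{proof}
The representation $\Pi:=\Pi_\eta$ is irreducible by Remark~\ref{induced}; let $\Hc$ be its Hilbert space.
By Lemma~\ref{dense}, the map $x\mapsto x\eta$ is a submersion of $A$ onto a conull subset of $\dg^*$.
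So \eqref{integral} gives $\lambda_G\approx\int_A^\oplus x\Pi\,\de x$, with Haar measure on~$A$.
Thus $\Mc$ is isomorphic to the von Neumann algebra $\Rc\subseteq L^\infty(A,\Bc(\Hc))$ generated by the functions
\[
F_g(x)=\Pi(x^{-1}gx)\qquad(g\in G).
\]
Let $t\in GA(\eta)$.
Then $t\Pi\simeq\Pi$, so there is a unitary $V$ with $\Pi(t^{-1}gt)=V^*\Pi(g)V$ for all $g\in G$.
The identity
\begin{equation}\label{covariance}
F(\,\cdot\,t)=V^*F(\cdot)V
\end{equation}
holds for each $F_g$.
It extends to all $F\in\Rc$ by linearity and weak$^*$ continuity.

Now let $F\in\Rc$ be central.
Testing against $F_g$ for $g$ in a countable dense subset of $G$, we see that $F(x)$ commutes with $\Pi(G)$ for almost every~$x$.
So $F$ is scalar-valued, and \eqref{covariance} says that it is right invariant under the dense subgroup $GA(\eta)$.
Since translation is weak$^*$ continuous on $L^\infty(A)$, the function $F$ is constant.
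\end{proof}

The converse is the place where complex conjugation is used.

\begin{lemma}\label{necessary}
If $\lambda_G$ is a factor representation, then some $\eta\in\dg^*$ has a dense $G$-orbit and satisfies $G(\eta)\subseteq D$.
\end{lemma}

\begin{proof}
Step 1:
Let $W\subseteq\dg^*$ be open and nonempty.
The indicator function of $GW$ is a nonzero projection in $\Zc$, fixed by $\alpha_g$ for all $g\in G$.
It is therefore central in $\Mc$, and so $GW$ is conull.
As $W$ runs through a countable base, the sets $GW$ have a common point $\eta$, and $G\eta$ is dense.

By Lemma~\ref{dense}, almost every $\zeta\in\dg^*$ has the form $x\eta$ with $x\in A$.
Since $A/D$ is abelian, $Dt\zeta=Dxt\eta$ for all $t\in A$.
Hence an element $t$ with $t\eta=\pm\eta$ acts on $\dg^*/D$ as $D\zeta\mapsto D(\pm\zeta)$, almost everywhere.
Lemma~\ref{dense} also provides $a\in A$ with $a\eta=-\eta$.
By \eqref{actions}, the conjugate-linear automorphism $\theta:=\alpha_a\circ\gamma$ of $\Mc$ satisfies
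\begin{equation}\label{theta}
\theta(c)=c^*\qquad(c\in\Zc).
\end{equation}
For $g\in G$ we have $\theta\circ\alpha_g=\alpha_{aga^{-1}}\circ\theta$ and $aga^{-1}\in Dg$.
All these maps preserve $\Nc'\cap\Mc$, on which $D$ acts trivially.
So $\theta$ commutes with $\alpha_g$ on $\Nc'\cap\Mc$.

Step 2:
Let $s\in G(\eta)$.
By Step~1, $\alpha_s$ fixes $\Zc$ pointwise, so its restriction to $\Nc$ is implemented by a unitary $u\in\Nc$, by Kaplansky's theorem.
Then
\[
w:=u^*\lambda_G(s)\in\Nc'\cap\Nc\lambda_G(s).
\]
The set $\Nc\lambda_G(s)$ depends only on the coset $Ds$, so it is preserved by $\theta$ and by each $\alpha_g$, $g\in G$.
Hence the unitary $c_g:=\alpha_g(w)w^*$ belongs to $\Nc\cap\Nc'=\Zc$.
By Step~1, and because $w$ commutes with $\Zc$,
\[
\alpha_g\bigl(w\,\theta(w)\bigr)=c_gw\,\theta(c_gw)=c_gw\,c_g^*\,\theta(w)=w\,\theta(w)\qquad(g\in G).
\]
Thus the unitary $w\,\theta(w)$ is central in $\Mc$, and so it is a scalar.
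It belongs to $\Nc\lambda_G(s^2)$, whence $\lambda_G(s^2)\in\Nc$.
But $\Nc$ commutes with multiplication by every bounded continuous function on $G/D$, and so $s^2\in D$.
As $G/D$ is a vector group, $s\in D$.
\end{proof}

The next two lemmas involve no representation theory.

\begin{lemma}\label{abelian}
If $\eta\in\dg^*$ has a dense $G$-orbit, then $A(\eta)$ is abelian.
\end{lemma}

\begin{proof}
Since $A$ acts trivially on $\ag/\dg$, the group $A(\eta)$ acts by translations on the affine space of all extensions of $\eta$ to~$\ag$.
A commutator of two elements of $A(\eta)$ therefore fixes these extensions.
Write it as $\exp X$ with $X\in\dg$.
Then $X$ annihilates the extensions, that is, $\langle Y\eta,X\rangle=\langle\eta,[X,Y]\rangle=0$ for all $Y\in\ag$.
But $\ag\eta=\dg^*$ by Lemma~\ref{dense}, so $X=0$.
\end{proof}

\begin{lemma}\label{translation}
Let $\xi\in\gg^*$, let $\Oc$ be its quasi-orbit, and put $\eta=\xi\vert_\dg$.
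The following conditions are equivalent:
\begin{enumerate}[{\rm(a)}]
\item $G\eta$ is dense in $\dg^*$ and $G(\eta)\subseteq D$;
\item $G\xi$ is dense in $\gg^*$ and $G(\xi)$ is connected;
\item $\Oc$ is open and dense in $\gg^*$, and $\Bun(\Oc)\in(\Bun(\Oc)/G)^\approx$.
\end{enumerate}
They imply that $\tau\colon\Bun(\Oc)\to\Oc$ is a diffeomorphism.
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{saturation}
\gg(\eta)\subseteq\dg\quad\Longrightarrow\quad G(\eta)_\one\,\xi=\xi+\dg^\perp .
\end{equation}
Indeed, the hypothesis gives $\gg(\xi)\subseteq\dg$, so $\gg\xi=\gg(\xi)^\perp\supseteq\dg^\perp$, which means that $\gg(\eta)\xi=\dg^\perp$.
The homomorphism $G(\eta)_\one\to\dg^\perp$, $g\mapsto g\xi-\xi$, then has a surjective differential, and so it is onto.

(a)$\Rightarrow$(b):
By \eqref{saturation}, $G\xi$ is the full preimage of $G\eta$ in $\gg^*$, so it is dense.
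Since $G(\xi)\subseteq G(\eta)\subseteq D$, the group $G(\xi)=D(\xi)$ is connected.

(b)$\Rightarrow$(a):
The orbit $G\eta$ is the image of $G\xi$, so it is dense.
By Lemma~\ref{dense} we have $\ag\xi=\gg^*$, and hence $\ag(\eta)\xi=\dg^\perp$.
Every element of $\ag(\eta)\xi$ vanishes on $\gg(\eta)$, because $\ag(\eta)$ is abelian by Lemma~\ref{abelian}.
Thus $\gg(\eta)\subseteq\dg$.
Since $G(\eta)\xi\subseteq\xi+\dg^\perp$, it follows from \eqref{saturation} that $G(\eta)=G(\eta)_\one G(\xi)=G(\eta)_\one\subseteq D$.

(b)$\Rightarrow$(c):
By Lemma~\ref{dense}, $\Oc=A\xi$ is open and dense.
All the groups $G(x\xi)=xG(\xi)x^{-1}$, $x\in A$, are connected.
So the fibres of $\tau$ are points, and $\tau$ is a $G$-equivariant diffeomorphism.
In particular $\Bun(\Oc)$ contains a dense $G$-orbit.

(c)$\Rightarrow$(b):
The orbit $G\xi$ is dense because $\Oc\subseteq\overline{G\xi}$.
By Lemmas \ref{dense} and~\ref{abelian}, $\Oc=A\xi$ and the group $A(\xi)\subseteq A(\eta)$ is abelian.
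In particular $\overline G(\xi')=G(\xi')$ for all $\xi'\in\Oc$.
Let $s\in G(\xi)$.
Since $s$ commutes with $A(\xi)$, the formula $b(x\xi)=xsx^{-1}$, $x\in A$, defines a smooth equivariant map $b\colon\Oc\to Ds$ with $b(\xi')\in G(\xi')$.
The function $f_b$ of \eqref{fb} is continuous and $G$-invariant, so by (c) it is constant.
Fix $(\xi,\chi)\in\Bun(\Oc)$.
For every character $\psi$ of the discrete abelian group $G(\xi)/G(\xi)_\one$ we then have $f_b(\xi,\chi\psi)=f_b(\xi,\chi)$, that is, $\psi(s)=1$.
Hence $s\in G(\xi)_\one$.
\end{proof}

The following statement is \cite[Th.~3.5]{BB23}, with conditions (iii) and (iv) added.

\begin{theorem}\label{main}
For a 1-connected solvable Lie group $G$, the following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $\lambda_G$ is a factor representation;
\item some quasi-orbit $\Oc\in(\gg^*/G)^\sim$ is open and dense in $\gg^*$ and satisfies $\Bun(\Oc)\in(\Bun(\Oc)/G)^\approx$;
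\item some $\xi\in\gg^*$ has a dense $G$-orbit and a connected stabilizer $G(\xi)$;
\item some $\eta\in[\gg,\gg]^*$ has a dense $G$-orbit and satisfies $G(\eta)\subseteq[G,G]$.
\end{enumerate}
When they hold, $\Oc$ is the only open coadjoint quasi-orbit of $G$, we have $[\lambda_G]^\frown=\ell(\OO)\in\Gnor$ for $\OO=\Bun(\Oc)$, and this class is square integrable.
\end{theorem}

\begin{proof}
Lemmas \ref{sufficient} and~\ref{necessary} show that (i) is equivalent to (iv).
Lemma~\ref{translation} shows that (ii), (iii) and (iv) are equivalent.

Assume that they hold.
An open quasi-orbit meets the dense set $\Oc$ and so equals it.
By Lemma~\ref{translation}, $\tau$ identifies $\OO$ with $\Oc$, and $G(\xi)\subseteq D$ for every $\xi\in\Oc$.
The measure $\mu_\OO$ is invariant under a transitive Lie group, so it is equivalent to Lebesgue measure on $\Oc$, which is conull in $\gg^*$ by Lemma~\ref{dense}.
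Remark~\ref{ell} and \eqref{integral} now give
\[
\ell(\OO)=\Bigl[\int_\Oc^\oplus\Pi_{\xi\vert_\dg}\,\de\xi\Bigr]^\frown=[\lambda_G]^\frown .
\]
Finally, if $0\ne\phi\in C_c(G)$, then the coefficient $(\lambda_G(\cdot)\phi\mid\phi)$ is a nonzero element of $C_c(G)\subseteq L^2(G)$.
So $\lambda_G$ is square integrable.
\end{proof}

\begin{example}
Let $\vartheta\in\RR$ be irrational, and let $G=\CC^2\rtimes\RR^3$ be defined by the action
\[
(t_1,t_2,t_3)(z_1,z_2)=(e^{t_1+\mathrm{i}t_3}z_1,\ e^{t_2+\mathrm{i}\vartheta t_3}z_2).
\]
Groups of this kind appear in \cite[Sect.~7]{BB24}.
Here $D=\CC^2$, and the functional $\eta=\operatorname{Re}(z_1+z_2)$ has a dense orbit and stabilizer~$D$.
So $\lambda_G$ is a factor representation, by Theorem~\ref{main}(iv).
\end{example}

\begin{example}
Let $\dg$ be the complex Heisenberg algebra with basis $X$, $Y$, $Z=[X,Y]$, regarded as a real Lie algebra, and let $\vartheta\in\RR$ be irrational.
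Let $G=D\rtimes\CC$, where $t\in\CC$ multiplies $X$, $Y$, $Z$ by $e^{\vartheta t}$, $e^{(1-\vartheta)t}$, $e^t$, respectively.
Then $[G,G]=D$ and $G$ has trivial centre.
The orbit of $\eta(xX+yY+zZ)=\operatorname{Re}z$ is the open dense set of functionals that do not vanish on $\CC Z$.
However, $t=2\pi\mathrm{i}$ lies in $G(\eta)\setminus D$, so $\lambda_G$ is not a factor representation.
The central unitary $w\,\theta(w)$ of Lemma~\ref{necessary} therefore need not come from the centre of~$G$.
\end{example}

\end{document}
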